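\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Boundedness of integrable automorphic forms]{Boundedness of integrable automorphic forms on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the discrete groups $\Gamma$ of automorphisms of a bounded symmetric domain in $\C^n$ whose integrable automorphic forms are all bounded. This happens if and only if every non-discrete geometric limit of conjugates of $\Gamma$ contains a flow with non-zero divergence at the origin. For torsion-free groups acting on the unit ball we turn this into an explicit condition on closed geodesics and cusps. These results extend to several variables the theorem of Niebur and Sheingorn on Fuchsian groups. They also show that the theorem of Drasin and Earle on finitely generated groups fails in the ball of every dimension $n\ge 2$.
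\end{abstract}

\maketitle

\section{Introduction}

A holomorphic function is controlled at each point by its integral over a ball of fixed invariant radius. On the quotient by a discrete group this estimate deteriorates where the injectivity radius is small, and it is a classical problem to decide when a uniform bound survives.

Let $D\Subset\C^n$ be a bounded symmetric domain, realized as a circular convex domain, with Bergman kernel $K$, and let $\Gamma$ be a discrete subgroup of $G=\Aut(D)$. An \emph{automorphic form} of integer weight $k\ge2$ is a holomorphic function $f$ on $D$ such that $(f\circ\gamma)J_\gamma^k=f$ for all $\gamma\in\Gamma$, where $J_\gamma$ is the complex Jacobian. The function $|f(z)|K(z,z)^{-k/2}$ then descends to $\Gamma\backslash D$. We write $f\in A^p_k(\Gamma)$ if it belongs to $L^p$ of the invariant measure. The forms in $A^1_k(\Gamma)$ are called \emph{integrable}, and those in $A^\infty_k(\Gamma)$ \emph{bounded}. We shall say that $\Gamma$ has the \emph{Lehner property} if
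\[
A^1_k(\Gamma)\subset A^\infty_k(\Gamma)\qquad\text{for every }k\ge2.
\]

In the unit disk it was once conjectured that all Fuchsian groups have this property. It was proved for finitely generated groups by Drasin and Earle \cite{DE} (see Metzger and Rajeswara Rao \cite{MR} for real weights), studied further by Lehner \cite{L}, and disproved in general by Pommerenke \cite{P}. The complete answer is the following.

\begin{theorem}[Niebur--Sheingorn \cite{NS}]\label{th:NS}
A Fuchsian group has the Lehner property if and only if the translation lengths of its hyperbolic elements are bounded away from zero.
\end{theorem}

In several variables the property is immediate when the injectivity radius is bounded below. For arithmetic lattices it is part of the theory of cusp forms going back to Godement and Satake \cite{Sem}; see \cite{ABR,DK} for recent quantitative bounds. Poincar\'e series and reproducing formulas for arbitrary discrete groups are treated in \cite{Bo1,E}, and holomorphic functions on geometrically finite quotients of the ball in \cite{Sa}. To our knowledge, no analogue of Theorem~\ref{th:NS} has been given for any domain of dimension $n\ge2$. We shall see that its literal analogue is false.

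Our answer is expressed through the \emph{geometric limits} of $\Gamma$, that is, the closed subgroups of $G$ which are limits, in the Chabauty topology, of conjugates $g_i^{-1}\Gamma g_i$. We view the Lie algebra of $G$ as the space of complete holomorphic vector fields $X=\sum X_j\partial/\partial z_j$ on $D$, and put $\dv X=\sum\partial X_j/\partial z_j$.

\begin{theorem}\label{th:main}
Let $D\Subset\C^n$ be a bounded symmetric domain and $\Gamma$ any discrete subgroup of $\Aut(D)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ has the Lehner property;
\item[(ii)] $A^p_k(\Gamma)\subset A^q_k(\Gamma)$ for all $k\ge2$ and $1\le p<q\le\infty$;
\item[(iii)] the Lie algebra of every non-discrete geometric limit of $\Gamma$ contains a field $X$ with $\dv X(0)\ne0$.
\end{itemize}
\end{theorem}

Theorem~\ref{th:fixed} below gives a criterion for each single weight, and shows that the inclusion in (ii) never depends on $p$ and $q$.

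In higher rank, condition (iii) encodes open problems in Diophantine approximation, even for abelian groups (Corollary~\ref{cor:poly}). In the unit ball $B^n$ it can be made explicit. Identify $B^n$ with the Siegel domain
\[
\{(z,w)\in\C^{n-1}\times\C : h(z,w):=\im w-|z|^2>0\}.
\]
The maps $(z,w)\mapsto(z,w+t)$ with $t\in\R$, and their conjugates, are the \emph{vertical translations}. A \emph{cusp group} of $\Gamma$ is the stabilizer $P\subset\Gamma$ of a parabolic fixed point. If $P$ contains non-trivial vertical translations, we can choose coordinates in which they are generated by $(z,w)\mapsto(z,w+1)$. We then call $\{h=1\}$ the \emph{unit horosphere} of $P$.

\begin{theorem}\label{th:ball}
A torsion-free discrete group $\Gamma\subset\Aut(B^n)$ has the Lehner property if and only if there is $\eps>0$ such that:
\begin{itemize}
\item[(a)] every closed geodesic of $\Gamma\backslash B^n$ has length at least $\eps$;
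\item[(b)] every cusp group contains a non-trivial vertical translation;
\item[(c)] every non-trivial element of a cusp group $P$ moves every point of the unit horosphere of $P$ by at least $\eps$.
\end{itemize}
\end{theorem}

For $n=1$ conditions (b) and (c) are automatic. For geometrically finite groups only (b) matters, and torsion may be allowed:

\begin{corollary}\label{cor:gf}
A geometrically finite group $\Gamma\subset\Aut(B^n)$ has the Lehner property if and only if each of its cusp groups contains a non-trivial vertical translation.
\end{corollary}

Thus for $n\ge2$ even a cyclic group can have unbounded integrable forms.

Two known ideas enter the proof of Theorem~\ref{th:main}. One is that invariant sections of a line bundle peak on the zero level of the moment map, as in Guillemin and Sternberg \cite{GS}. The other is the use of stationary phase to show that a relative Poincar\'e series does not vanish, as in Borthwick, Paul and Uribe \cite{BPU}. We apply both to the geometric limits of $\Gamma$ rather than to $\Gamma$ itself.

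Section~2 contains the facts we need on kernels, Poincar\'e integrals and geometric limits. Theorem~\ref{th:main} is proved in Section~3, and Theorem~\ref{th:ball} and its corollary in Section~4.

\section{Preliminary results}

We keep the following notation throughout.
\begin{itemize}
\item $u\lesssim v$ means $u\le Cv$, where $C$ may depend on the data that have been fixed.
\item $G=\Aut(D)$ is a unimodular Lie group acting properly and transitively on $D$. Its identity is $e$, and $G_0$ is the stabilizer of $0$, a compact group of linear maps.
\item $\nu$ is the Lebesgue measure normalized by $\nu(D)=1$, so that $K(\cdot,0)\equiv1$.
\item The Haar measure of $G$ is normalized so that its image under $g\mapsto g0$ is $K(z,z)\,d\nu(z)$.
\item $V$ is the set of $g\in G$ moving $0$ by at most $1$ in the Bergman distance. It is a compact symmetric neighbourhood of $e$.
\item $c(g)=J_g(0)$ for $g\in G$.
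\end{itemize}

The transformation rule $K(gz,gw)J_g(z)\overline{J_g(w)}=K(z,w)$ gives
\begin{equation}\label{eq:c}
|c(g)|^{-2}=K(g0,g0),\qquad c(g^{-1})=\overline{c(g)},\qquad c(vg)=c(v)c(g)K(g0,v^{-1}0).
\end{equation}
Expanding $K$ in homogeneous polynomials we find $a>0$ with $K(z,z)\ge1+a|z|^2$. Hence
\begin{equation}\label{eq:c2}
|c(g)|^2\le\frac1{1+a|g0|^2},\qquad \int_G|c(g)|^2\,dg=\nu(D)=1.
\end{equation}
The kernel $K$ is continuous and zero-free on $\overline D\times D$ (see \cite{FK}). So by \eqref{eq:c} the quantities $|c(vg)|$ and $|c(g)|$ are comparable, uniformly for $g\in G$ and $v$ in a compact set.

We identify a holomorphic function $f$ on $D$ with its \emph{lift}
\[
F(g)=f(g0)\,c(g)^k,
\]
and denote by $\mathcal O_k$ the space of all lifts. The left translate $F(x\,\cdot)$ is the lift of $(f\circ x)J_x^k$, and $|F(g)|=|f(g0)|K(g0,g0)^{-k/2}$. Therefore $A^p_k(\Gamma)=\mathcal O_k\cap L^p(\Gamma\backslash G)$; we denote its norm by $\|\cdot\|_p$. The map $F\mapsto F(g\,\cdot)$ is an isometry of $A^p_k(\Gamma)$ onto $A^p_k(g^{-1}\Gamma g)$. For any closed subgroup $H\subset G$ we let $A^\infty_k(H)$ be the space of bounded left $H$-invariant elements of $\mathcal O_k$.

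By Montel's theorem, a uniformly bounded sequence in $\mathcal O_k$ has a subsequence converging locally uniformly to an element of $\mathcal O_k$. The submean inequality at the origin gives
\begin{equation}\label{eq:sub}
|F(g)|\lesssim\int_{gV}|F(x)|\,dx\qquad(F\in\mathcal O_k,\ g\in G).
\end{equation}
In particular the $A^p_k(\Gamma)$ are Banach spaces with continuous point evaluations.

Given a closed subgroup $H$ with a right Haar measure $m$, we consider the \emph{Poincar\'e integral}
\[
\Theta_m(x,g)=\int_H c(x^{-1}yg)^k\,dm(y).
\]
When $H=\Gamma$ and $m$ is the counting measure we write $\Theta_\Gamma$. The next lemma is the classical argument for the boundedness of Poincar\'e series (see \cite{Bo1}), with the dependence on the group made explicit.

\begin{lemma}\label{lem:theta}
There is $C>0$, depending only on $D$, such that for every $H$ and $m$ as above, every Borel set $E\subset G$ and every $g\in G$,
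\[
\int_{H\cap E}|c(yg)|^2\,dm(y)\le C\,m(H\cap V^2)\int_{VEg}|c(u)|^2\,du.
\]
Consequently, for $k\ge2$ we have $\Theta_m(x,\cdot)\in A^\infty_k(H)$, with norm at most $C_{x,k}\,m(H\cap V^2)$.
\end{lemma}

\begin{proof}
We have $|c(yg)|^2\lesssim\int_{Vyg}|c(u)|^2\,du$. For fixed $u$, consider the set of $y\in H$ with $u\in Vyg$. If it contains a point $y_1$, it is contained in $(H\cap V^2)y_1$, so its measure is at most $m(H\cap V^2)$. Fubini's theorem gives the inequality. Since $|c(x^{-1}yg)|^k\lesssim|c(yg)|^2$, the integral $\Theta_m(x,\cdot)$ converges locally uniformly and satisfies the stated bound. It is left $H$-invariant because $m$ is right invariant.
\end{proof}

We also need the usual reproducing formula (see \cite{E,Sem}).

\begin{lemma}\label{lem:rep}
For each $k\ge2$ there is $d_k>0$ such that
\begin{equation}\label{eq:rep}
F(g)=d_k\int_GF(x)\,c(x^{-1}g)^k\,dx
\end{equation}
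for every $F\in\mathcal O_k$ for which the integral converges absolutely, in particular for bounded $F$. If $F\in A^p_k(\Gamma)$ with $1\le p\le\infty$, then
\begin{equation}\label{eq:rep2}
F(g)=d_k\int_{\Gamma\backslash G}F(x)\,\Theta_\Gamma(x,g)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
By translation we may take $g=e$. The integral in \eqref{eq:rep} is then $\int_Df(z)K(z,z)^{1-k}\,d\nu(z)$, which by circular symmetry is a fixed positive multiple of $f(0)$. By \eqref{eq:c2} and Lemma~\ref{lem:theta}, the function $x\mapsto\sum_\gamma|c(g^{-1}\gamma x)|^k$ is integrable and bounded on $\Gamma\backslash G$. So \eqref{eq:rep} converges absolutely for $F\in A^p_k(\Gamma)$, and folding the integral gives \eqref{eq:rep2}.
\end{proof}

Recall that closed subgroups $H_i$ converge to $H$ in the \emph{Chabauty topology} if every element of $H$ is a limit of elements $y_i\in H_i$, and every cluster point of such a sequence lies in $H$. The space of closed subgroups of $G$ is compact and metrizable \cite[Ch.~VIII, \S5]{Bou}. The geometric limits of $\Gamma$ form a closed subset which is invariant under conjugation. If $F_i\in\mathcal O_k$ is $H_i$-invariant, $F_i\to F$ locally uniformly and $H_i\to H$, then $F$ is $H$-invariant.

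\begin{lemma}\label{lem:chab}
Let $\Gamma_i$ be discrete subgroups converging to $H$, and put $N_i=\#(\Gamma_i\cap V^2)$.
\begin{itemize}
\item[(i)] If $H$ is not discrete, then $N_i\to\infty$ and there are $\gamma_i\in\Gamma_i\setminus\{e\}$ with $\gamma_i\to e$.
\item[(ii)] If $N_i$ is unbounded, or if such $\gamma_i$ exist along a subsequence, then $H$ is not discrete.
\item[(iii)] Along a subsequence, the measures $m_i=N_i^{-1}\sum_{\gamma\in\Gamma_i}\delta_\gamma$ converge vaguely to a bi-invariant Haar measure $m$ on $H$, and $\Theta_{m_i}\to\Theta_m$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
If $H$ is not discrete, it has infinitely many points in the interior of $V^2$, so $N_i\to\infty$. Whenever $N_i\to\infty$, the pigeonhole principle gives elements $e\ne\gamma_i\to e$. Conversely, write such elements as $\gamma_i=\exp X_i$ with $X_i\to0$, and assume that $X_i/\|X_i\|\to X$. For each $t\in\R$, suitable powers of $\gamma_i$ converge to $\exp tX$. This proves (i) and (ii).

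Every set $Vy$ has $m_i$-measure at most $1$, so a subsequence converges vaguely to a measure $m$ supported on $H$. Since $V^2$ is compact, $m(V^2)\ge1$. Approximating an element of $H$ by elements of $\Gamma_i$, we see that $m$ is invariant on both sides under $H$. Finally, by Lemma~\ref{lem:theta} the contribution to $\Theta_{m_i}(x,g)$ of the complement of a large compact set is small uniformly in $i$.
\end{proof}

\section{Integrable automorphic forms and geometric limits}

We begin with a fixed weight.

\begin{theorem}\label{th:fixed}
Let $\Gamma\subset\Aut(D)$ be discrete and $k\ge2$. The following are equivalent:
\begin{itemize}
\item[(i)] $A^p_k(\Gamma)\subset A^q_k(\Gamma)$ for all $1\le p<q\le\infty$;
\item[(ii)] $A^p_k(\Gamma)\subset A^q_k(\Gamma)$ for some $1\le p<q\le\infty$;
\item[(iii)] $A^\infty_k(H)=\{0\}$ for every non-discrete geometric limit $H$ of $\Gamma$.
\end{itemize}
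\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

\smallskip
\noindent\textbf{(ii)$\Rightarrow$(iii)}
By the closed graph theorem, $\|F\|_q\le C\|F\|_p$ on $A^p_k(\Gamma)$. The same constant works for all conjugates of $\Gamma$. Suppose that conjugates $\Gamma_i$ converge to a non-discrete group $H$, and that $0\ne F\in A^\infty_k(H)$. Take $N_i$, $m_i$ and $m$ from Lemma~\ref{lem:chab}. As $G$ and $H$ are unimodular, \eqref{eq:rep} can be written
\[
F(g)=d_k\int_{H\backslash G}F(x)\,\Theta_m(x,g)\,dx.
\]
Hence there are $x,g_0\in G$ with $\Theta_m(x,g_0)\ne0$.

We test the inclusion on $F_i=\Theta_{m_i}(x,\cdot)$, taking norms on $\Gamma_i\backslash G$. Lemma~\ref{lem:theta} gives $\|F_i\|_\infty\lesssim1$, and unfolding gives $\|F_i\|_1\le N_i^{-1}\int_G|c|^k\le N_i^{-1}$. Thus
\[
\|F_i\|_p\lesssim N_i^{-1/p}.
\]
On the other hand, $F_i(g_0)\to\Theta_m(x,g_0)\ne0$. The projection $g_0V\to\Gamma_i\backslash G$ has multiplicity at most $\#(\Gamma_i\cap g_0V^2g_0^{-1})\lesssim N_i$. So for large $i$, \eqref{eq:sub} and H\"older's inequality give
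\[
1\lesssim|F_i(g_0)|\lesssim N_i^{1/q}\|F_i\|_q\lesssim N_i^{1/q-1/p}.
\]
This is impossible because $N_i\to\infty$.

\smallskip
\noindent\textbf{(iii)$\Rightarrow$(i)}
We first claim that there is $M>0$ such that
\begin{equation}\label{eq:apriori}
\|F\|_\infty\le M\|F\|_1\qquad\text{for all }F\in A^1_k(\Gamma)\cap A^\infty_k(\Gamma).
\end{equation}
Otherwise, after translating, we find conjugates $\Gamma_i$ and forms $F_i\in A^\infty_k(\Gamma_i)$ with $\|F_i\|_\infty=1$, $|F_i(e)|\ge1/2$ and $\|F_i\|_1\to0$. Along a subsequence, $\Gamma_i\to H$ and $F_i$ converges to a non-zero element of $A^\infty_k(H)$. By (iii) the group $H$ is discrete, so $N_i$ is bounded. Then \eqref{eq:sub} gives $1/2\le|F_i(e)|\lesssim N_i\|F_i\|_1\to0$, a contradiction.

Each $\Theta_\Gamma(x,\cdot)$ is bounded and has $L^1$ norm at most $1$. By \eqref{eq:apriori}, $|\Theta_\Gamma|\le M$ on $G\times G$. Since $\Theta_\Gamma(x,g)=\overline{\Theta_\Gamma(g,x)}$, we get $\|\Theta_\Gamma(\cdot,g)\|_{p'}\le M^{1/p}$, where $p'$ is the conjugate exponent. Now \eqref{eq:rep2} gives $\|F\|_\infty\le d_kM^{1/p}\|F\|_p$ for every $F\in A^p_k(\Gamma)$, and (i) follows.
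\end{proof}

It remains to decide which closed subgroups admit bounded invariant forms. The differential of $c$ at $e$ is $X\mapsto\dv X(0)$. It is purely imaginary, because $|c|\le1=c(e)$.

\begin{definition}
We put $\mu(X)=\im\dv X(0)$. A closed subgroup of $G$ is \emph{horizontal} if $\mu$ vanishes on its Lie algebra.
\end{definition}

The functional $\mu$ is invariant under $\Ad(G_0)$. Condition (iii) of Theorem~\ref{th:main} says that no non-discrete geometric limit is horizontal.

\begin{lemma}\label{lem:max}
If some $F\in A^\infty_k(H)$ satisfies $|F(e)|=\|F\|_\infty>0$, then $H$ is horizontal.
\end{lemma}

\begin{proof}
The function $|f(z)|^2K(z,z)^{-k}$ has a maximum at $0$, and $K(z,z)$ is even. As $f$ is holomorphic and $f(0)\ne0$, it follows that $df(0)=0$. Hence $dF_e(X)=ikf(0)\mu(X)$ for all $X$. Since $F$ is constant on $H$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:laplace}
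If $H$ is horizontal, then $A^\infty_k(H)\ne\{0\}$ for some $k\ge2$.
\end{lemma}

\begin{proof}
The restriction of $c$ to the compact group $H_0=H\cap G_0$ is a character with zero differential. So there is an integer $s\ge2$ with $c^s=1$ on $H_0$. Since $c(yu)=c(y)c(u)$ for $u\in G_0$, the function $\psi=c^s$ descends to $H/H_0$. This is a manifold, of dimension $d\ge0$ say, which the orbit map embeds properly in $D$. A right Haar measure $m$ on $H$ induces a smooth positive density on it, and $\psi$ is integrable by Lemma~\ref{lem:theta}.

Take coordinates $x\in\R^d$ centred at the base point. As $H$ is horizontal,
\[
\psi(x)=1-Q(x)+o(|x|^2)
\]
for a complex quadratic form $Q$. By \eqref{eq:c2} we have $|\psi(x)|\le e^{-b|x|^2}$ near $0$ for some $b>0$, so $\re Q$ is positive definite. Again by \eqref{eq:c2}, $|\psi|\le\theta<1$ outside the coordinate patch. Rescaling and dominated convergence give
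\[
\lim_{j\to\infty}j^{d/2}\int_Hc(y)^{sj}\,dm(y)=C\int_{\R^d}e^{-Q(x)}\,dx
\]
with $C>0$. The Gaussian integral is not zero, its square being $\pi^d/\det Q$. Thus $\Theta_m(e,e)\ne0$ for $k=sj$ with $j$ large, and $\Theta_m(e,\cdot)$ is the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{th:fixed}. If some non-discrete geometric limit is horizontal, Lemma~\ref{lem:laplace} and Theorem~\ref{th:fixed} show that (i) fails.

Conversely, assume that (i) fails. Then there are $k\ge2$, a non-discrete geometric limit $H$, and $0\ne F\in A^\infty_k(H)$. Choose $g_i$ with $|F(g_i)|\to\|F\|_\infty$. Along a subsequence, $g_i^{-1}Hg_i\to H'$ and $F(g_i\,\cdot)\to F'\in A^\infty_k(H')$, with $|F'(e)|=\|F'\|_\infty>0$. The group $H'$ is a geometric limit of $\Gamma$, and it is horizontal by Lemma~\ref{lem:max}. It is not discrete: it contains $\exp\R X$ for any cluster point $X$ of unit vectors in the Lie algebras of the groups $g_i^{-1}Hg_i$. So (iii) fails.
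\end{proof}

\begin{remark}\label{rem:index}
If $\Gamma'\subset\Gamma$ has finite index $r$, then $\Gamma'$ has the Lehner property if and only if $\Gamma$ does. Indeed, let $H'\subset H$ be limits of $\Gamma'$ and $\Gamma$ along the same conjugations. Then $y^{r!}\in H'$ for every $y\in H$, so the two Lie algebras coincide.
\end{remark}

We close the section with an example in higher rank. A lattice $\Lambda\subset\R^n$ acts by translations on the product of $n$ upper half-planes. Let $\Lambda^*$ be its dual lattice.

\begin{corollary}\label{cor:poly}
Assume that no non-zero vector of $\Lambda^*$ has a vanishing coordinate. Then the lattices obtained from $\Lambda$ by changing signs of the coordinates all have the Lehner property if and only if
\[
\inf\{|\xi_1\cdots\xi_n| : \xi\in\Lambda^*\setminus\{0\}\}>0.
\]
\end{corollary}

\begin{proof}
Suppose that the infimum is zero. After a change of signs there are $\xi^i\in\Lambda^*$ with positive coordinates whose product tends to $0$. The lattices $\mathrm{diag}(\xi^i)\Lambda$ are conjugate to $\Lambda$ and their covolumes tend to $0$, so any limit $H$ is non-discrete. The function $\exp(2\pi i\sum z_j)$ is invariant under all of them, hence under $H$, and it is a bounded form of every weight. Theorem~\ref{th:fixed} shows that the Lehner property fails.

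Suppose now that the infimum is positive; this is unaffected by changes of signs. By Mahler's criterion the orbit of $\Lambda^*$, and hence that of $\Lambda$, under positive diagonal matrices of determinant $1$ is relatively compact. So every non-discrete geometric limit is conjugate under $G_0$ to the full translation group $\R^n$. This group is not horizontal, because a parabolic vector field of the disk has non-zero divergence at the origin.
\end{proof}

For $n\ge3$ it is conjectured that all lattices with positive infimum come from totally real number fields. The case $n=3$ implies Littlewood's conjecture \cite{CS}.

\section{Integrable automorphic forms on the unit ball}

We work in the Siegel domain, with $(0,i)$ as the origin. By \emph{Siegel coordinates} we mean any biholomorphism of $B^n$ onto it. We shall use these standard facts on a torsion-free discrete group $\Gamma$ (see \cite{BGS,Bw1,Bw2}).
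\begin{itemize}
\item Every non-trivial element is loxodromic or parabolic, and the stabilizer of the axis of a loxodromic element is infinite cyclic.
\item A cusp group is virtually nilpotent. If its fixed point is $\infty$, it consists of maps
\begin{equation}\label{eq:heis}
(z,w)\mapsto\bigl(Uz+x,\ w+t+2i\langle Uz,x\rangle+i|x|^2\bigr),
\end{equation}
with $U$ unitary, $x\in\C^{n-1}$ and $t\in\R$. The maps with $U=I$ form the Heisenberg group.
\item (Margulis lemma.) Two non-trivial elements which move the same point by less than a constant depending only on $n$ have the same fixed points on the boundary.
\end{itemize}

Consider the vector fields
\[
E=\sum_jz_j\partial_{z_j}+2w\partial_w,\quad R_j=iz_j\partial_{z_j},\quad Y_x=\sum_jx_j\partial_{z_j}+2i\langle z,x\rangle\partial_w,\quad T=\partial_w .
\]
The fields
\begin{equation}\label{eq:X}
X=\ell E+\varphi\cdot R+Y_x+tT\qquad(\ell,t\in\R,\ \varphi\in\R^{n-1},\ x\in\C^{n-1})
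\end{equation}
form the Lie algebra $\mathfrak s$ of a closed solvable subgroup $S\subset G$. For $\zeta=(z,w)$ of height $h$, the map
\[
g_\zeta(z',w')=\bigl(z+\sqrt h\,z',\ hw'+\re w+i|z|^2+2i\sqrt h\,\langle z',z\rangle\bigr)
\]
belongs to $S$ and sends the origin to $\zeta$. Fix a norm on the Lie algebra of $G$, and put
\[
\mu_\zeta(X)=\mu\bigl(\Ad(g_\zeta^{-1})X\bigr),\qquad |X|_\zeta=\|\Ad(g_\zeta^{-1})X\|.
\]

\begin{lemma}\label{lem:moment}
For $X$ as in \eqref{eq:X} we have $\mu_\zeta(X)=\sigma\ell+\beta\cdot\varphi+\xi(x)+\tau t$, where
\[
\sigma=\frac{(n+1)\re w}{h},\quad\beta_j=1+\frac{(n+1)|z_j|^2}{h},\quad\xi(x)=-\frac{2(n+1)\im\langle z,x\rangle}{h},\quad\tau=\frac{n+1}{2h}.
\]
Moreover, with a constant depending only on $n$,
\begin{equation}\label{eq:norm}
|X|_\zeta\lesssim|\mu_\zeta(X)|+\sqrt\tau\,|x|+\sum_j\sqrt{\beta_j}\,\bigl(|\varphi_j|+|\ell|\bigr).
\end{equation}
\end{lemma}

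\begin{proof}
The expression $\dv X+X\log K$, with $K$ taken on the diagonal, is invariant under biholomorphisms. At the centre of the ball it equals $\dv X(0)$. In the Siegel domain $K$ is a constant multiple of $h^{-n-1}$, so
\[
\mu_\zeta(X)=\im\bigl(\dv X-(n+1)Xh/h\bigr)(\zeta).
\]
The formula follows from $Eh=h-i\re w$, $R_jh=-i|z_j|^2$, $Y_xh=2i\im\langle z,x\rangle$ and $Th=-i/2$.

The field $\Ad(g_\zeta^{-1})X$ has the same $\ell$ and $\varphi$ as $X$, while $x_j$ is replaced by $h^{-1/2}(x_j+(\ell+i\varphi_j)z_j)$. Since $\mu(T)\ne0$, the expression $|\mu(X)|+|\ell|+|\varphi|+|x|$ is a norm on $\mathfrak s$. This gives \eqref{eq:norm}.
\end{proof}

By choosing $\zeta$ we can prescribe $\sigma\in\R$ and all the $\beta_j\ge1$. Alternatively, given $d$, we can prescribe $\tau>0$, the real functional $\xi$ on $\C^d\times\{0\}$, and the $\beta_j\ge1$ with $j>d$. We shall use this freedom to meet the integrality condition in the next lemma.

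\begin{lemma}\label{lem:fail}
Let $\Gamma\subset\Aut(B^n)$ be discrete. Suppose that for each $i$ we have Siegel coordinates, a point $\zeta_i$, and a set $\Sigma_i\subset\mathfrak s$ with $\exp\Sigma_i\subset\Gamma$, such that:
\begin{itemize}
\item[(1)] $\mu_{\zeta_i}(\Sigma_i)\subset2\pi\Z$;
\item[(2)] there are $X_i\in\Sigma_i\setminus\{0\}$ with $|X_i|_{\zeta_i}\to0$;
\item[(3)] there are $N\ge1$ and a neighbourhood $W$ of $e$ such that, for large $i$, every $\gamma\in\Gamma$ with $g_{\zeta_i}^{-1}\gamma g_{\zeta_i}\in W$ satisfies $\gamma^N=\exp X$ for some $X\in\Sigma_i$ with all $|\varphi_j|\le\pi$.
\end{itemize}
Then $\Gamma$ does not have the Lehner property.
\end{lemma}

\begin{proof}
We first observe that if $X\in\mathfrak s$ has all $|\varphi_j|\le\pi$ and $\exp X$ is close to $e$, then $X$ is the small logarithm of $\exp X$. Indeed, that logarithm lies in $\mathfrak s$. It has the same $\ell$ and $\varphi$ as $X$, since these are read from the linear part in $z$. The translation part in $z_j$ is $x_j(e^{\lambda}-1)/\lambda$ with $\lambda=\ell+i\varphi_j$, which determines $x$. Finally, $t$ enters the translation part in $w$ with the non-zero coefficient $(e^{2\ell}-1)/2\ell$. Both quotients are read as $1$ at $0$.

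Put $\Gamma_i=g_{\zeta_i}^{-1}\Gamma g_{\zeta_i}$, and shrink $W$. By (3), (1) and this observation, every $\gamma\in\Gamma_i\cap W$ satisfies $N\mu(\log\gamma)\in2\pi\Z$. If $W$ is small this forces $\mu(\log\gamma)=0$. Hence any limit $H$ of a subsequence of $\Gamma_i$ satisfies $\mu(\log y)=0$ for $y\in H$ near $e$, that is, $H$ is horizontal. By (2) and Lemma~\ref{lem:chab} it is not discrete. Theorem~\ref{th:main} concludes the proof.
\end{proof}

The points $\zeta_i$ will come from the following Diophantine lemma.

\begin{lemma}\label{lem:dioph}
Let $\Lambda$ be a lattice of full rank in $\R\times\R^d\times\R^r$ whose intersection with the last factor is $2\pi\Z^r$, and let $\eps>0$. There are a linear form $L(t,x,\varphi)=\tau t+\xi\cdot x+\beta\cdot\varphi$ and a non-zero vector $(t,x,\varphi)\in\Lambda$ such that
\[
L(\Lambda)\subset2\pi\Z,\qquad L(t,x,\varphi)=0,\qquad\beta_j\ge1,\qquad\sum_j\sqrt{\beta_j}\,|\varphi_j|<\eps.
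\]
If $\Lambda$ meets the first factor only at $0$, we can also require $\tau>0$ and $\sqrt\tau\,|x|<\eps$.
\end{lemma}

\begin{proof}
Let $\Lambda^*$ be the lattice of forms $L$ with $L(\Lambda)\subset2\pi\Z$. Suppose first that $\Lambda$ contains a non-zero vector $(t,0,0)$. It is linearly independent of the last factor, so some $L\in\Lambda^*$ vanishes on it and has $\beta$ equal to a positive integer multiple of $(1,\dots,1)$. This settles that case.

Suppose now that there is no such vector. The map $L\mapsto\beta$ sends $\Lambda^*$ onto $\Z^r$, and its kernel $\Lambda_0^*$ is a lattice of full rank in the space of the $(\tau,\xi)$. The group $\tau(\Lambda^*)$ is not discrete, since $\tau(\Lambda^*)\subset a\Z$ with $a>0$ would give $(2\pi/a,0,0)\in\Lambda$. We claim that there is a sequence in $\Lambda^*$ with
\begin{equation}\label{eq:seq}
\tau>0,\qquad\beta_j\ge1,\qquad\tau\sqrt{\beta_1\cdots\beta_r}\to0.
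\end{equation}
Fix $L_0\in\Lambda^*$ with $\beta=(1,\dots,1)$. If $\tau(\Lambda_0^*)$ is dense, the sequence can be found in $L_0+\Lambda_0^*$. Otherwise $\tau(\Lambda_0^*)=a\Z$ with $a>0$. Then there is $L_1\in\Lambda^*$ whose $\beta$ is a coordinate vector and for which $\theta=\tau(L_1)/a$ is irrational. If $q$ is the denominator of a convergent of $\theta$, the numbers $b\theta$ with $0\le b<q$ meet, modulo $1$, every interval of length $3/q$. So some form in $L_0+bL_1+\Lambda_0^*$ has $0<\tau\le3a/q$ and $\beta_1\cdots\beta_r\le q$. Letting $q\to\infty$ proves \eqref{eq:seq}.

For fixed $\delta>0$, the symmetric convex body
\[
\{|L|\le\pi,\ \sqrt\tau\,|x_j|\le\delta,\ \sqrt{\beta_j}\,|\varphi_j|\le\delta\text{ for all }j\}
\]
has volume $2\pi(2\delta)^{d+r}\tau^{-1-d/2}(\beta_1\cdots\beta_r)^{-1/2}$, which tends to infinity along \eqref{eq:seq}. By Minkowski's theorem it eventually contains a non-zero vector of $\Lambda$. The form $L$ vanishes on this vector, because $L(\Lambda)\subset2\pi\Z$. It remains to take $\delta$ small.
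\end{proof}

We shall also use two classical results. By Bieberbach's lemma, in a discrete group of Euclidean motions the elements whose linear parts lie in a certain fixed neighbourhood of the identity commute \cite[\S5.4]{Ra}. By the transference theorem \cite{Ba}, if the non-zero vectors of a subgroup $\Lambda\subset\R^N$ have length at least $\lambda>0$, then the set of linear forms inducing a given homomorphism $\Lambda\to\R/2\pi\Z$ meets every ball of radius $C_N/\lambda$.

\begin{proof}[Proof of Theorem~\ref{th:ball}]
\textbf{Sufficiency.}
Assume (a), (b) and (c), and let $g_i^{-1}\Gamma g_i\to H$ with $H$ non-discrete. Let $\zeta_i$ be the image of the origin under $g_i$. There are $\gamma_i\in\Gamma\setminus\{e\}$ with $g_i^{-1}\gamma_ig_i\to e$. By (a) they are parabolic for large $i$. By (b) we can choose Siegel coordinates in which the vertical translations of the cusp group of $\gamma_i$ are generated by $\exp T$. Conjugation by $G_0$ preserves horizontality, so after passing to a subsequence we may assume that $g_i=g_{\zeta_i}$.

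Let $h_i$ be the height of $\zeta_i$, and let $\zeta_i'$ be the point of height $1$ on the geodesic through $\zeta_i$ and $\infty$. If $h_i\le1$, then $\gamma_i$ moves $\zeta_i'$ no more than it moves $\zeta_i$, because the distance between asymptotic geodesics does not increase. If $h_i$ stays in a compact subset of $[1,\infty)$, then $g_{\zeta_i}^{-1}g_{\zeta_i'}$ stays in a compact set, and again the displacement of $\zeta_i'$ tends to $0$. So (c) forces $h_i\to\infty$.

Now $g_i^{-1}\Gamma g_i$ contains $\exp(T/h_i)$. Hence $H$ contains $\exp\R T$ and is not horizontal. By Theorem~\ref{th:main}, $\Gamma$ has the Lehner property.

\medskip
\noindent\textbf{Necessity.}
If no $\eps$ works, we are in one of three cases. In each of them we verify the hypotheses of Lemma~\ref{lem:fail}.

\smallskip
\textsl{Case 1.} There are arbitrarily short closed geodesics. In suitable Siegel coordinates, the stabilizers of their axes are generated by
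\[
\gamma_i=\exp(\ell_iE+\varphi^i\cdot R),\qquad 0<\ell_i\to0,
\]
and we may assume that $\varphi^i\to\varphi^\infty$. Put
\[
\Sigma_i=\{m\ell_iE+(m\varphi^i+2\pi v)\cdot R : m\in\Z,\ v\in\Z^{n-1}\}.
\]
Fix $\delta>0$. Apply Lemma~\ref{lem:dioph}, with $d=0$ and $\eps=\delta$, to the lattice of the vectors $(m,m\varphi^\infty+2\pi v)$. We get a form $L(t,\varphi)=st+\beta\cdot\varphi$ and a non-zero vector of its kernel, with integer coordinates $(m_0,v_0)$.

Choose $\zeta_i$ with this $\beta$, and with $\sigma$ determined by $\sigma\ell_i+\beta\cdot\varphi^i=s+\beta\cdot\varphi^\infty$. On the element of $\Sigma_i$ with coordinates $(m,v)$, the form $\mu_{\zeta_i}$ takes the value $L(m,m\varphi^\infty+2\pi v)\in2\pi\Z$. In particular it vanishes on the non-zero element $X_i$ with coordinates $(m_0,v_0)$. By \eqref{eq:norm}, $\limsup|X_i|_{\zeta_i}\lesssim\delta$. Letting $\delta\to0$ along a diagonal subsequence we obtain (1) and (2). Condition (3), with $N=1$, follows from (2) and the Margulis lemma.

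\smallskip
\textsl{Case 2.} Some cusp group $P$ contains no non-trivial vertical translation. Put its fixed point at $\infty$. Take the Zariski closure of a nilpotent subgroup of finite index of $P$ in the real algebraic group \eqref{eq:heis}. It has finitely many components. Its identity component is the direct product of a compact torus and a subgroup of the Heisenberg group \cite[\S10.6]{Bo2}.

Let $A$ be the intersection of $P$ with this component; it has finite index in $P$. The commutators of $A$ are vertical translations, hence trivial. So the translation vectors $x$ of the Heisenberg parts of the elements of $A$ span a real subspace on which $\im\langle\cdot,\cdot\rangle$ vanishes. After conjugating the torus into the unitary group, this subspace is fixed by the torus. A unitary change of the variable $z$ then gives
\[
A\subset\exp\mathfrak a,\qquad\mathfrak a=\Bigl\{tT+Y_x+\sum_{j>d}\varphi_jR_j : x\in\R^d\times\{0\}\Bigr\}\cong\R\times\R^d\times\R^r,
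\]
where $r=n-1-d$, and the vectors $x$ which occur in $A$ span $\R^d$.

The set $\Sigma=\{X\in\mathfrak a:\exp X\in A\}$ is a discrete subgroup of $\mathfrak a$. It meets $\R T$ only at $0$. As $A$ is discrete and torsion-free, $\Sigma$ meets the last factor in $2\pi\Z^r$. Its span is therefore either $\mathfrak a$ or a hyperplane of the form $t=a\cdot x$.

We claim that for every $\delta>0$ there are a form $L$ on $\mathfrak a$ and $0\ne X\in\Sigma$ such that
\[
L(\Sigma)\subset2\pi\Z,\quad L(X)=0,\quad\tau>0,\quad\beta_j\ge1,\quad\sqrt\tau\,|x|+\sum_{j>d}\sqrt{\beta_j}\,|\varphi_j|<2\delta.
\]
If $\Sigma$ spans $\mathfrak a$, this is Lemma~\ref{lem:dioph}. In the hyperplane case $d\ge1$, since $A$ is infinite. We apply the first part of Lemma~\ref{lem:dioph} to the projection of $\Sigma$ to $\R^d\times\R^r=\R\times\R^{d-1}\times\R^r$. Then we add $\tau(t-a\cdot x)$, with $\tau>0$ small, to the form so obtained. This proves the claim.

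Choose $\zeta$ with $\mu_\zeta=L$ on $\mathfrak a$. Then $|X|_\zeta\lesssim\delta$ by \eqref{eq:norm}. Letting $\delta\to0$ gives (1) and (2) with $\Sigma_i=\Sigma$. By the Margulis lemma the elements $\gamma$ in (3) lie in $P$, so (3) holds with $N=[P:A]!$.

\smallskip
\textsl{Case 3.} Condition (b) holds, but (c) fails for every $\eps$. We first attach a number $\lambda(P)$ to each cusp group $P$. Choose coordinates in which its vertical translations are generated by $\exp T$. The action on the variable $z$ maps $P$ onto a group of Euclidean motions, with kernel $\exp\Z T$. This group is discrete because $\R/\Z$ is compact.

Let $B$ be the subgroup generated by the motions whose linear parts lie in the neighbourhood given by Bieberbach's lemma. It is abelian, so its linear parts can be diagonalized simultaneously. In each coordinate in which some of them is a non-trivial rotation, the motions have a common fixed point. After a change of coordinates of the form \eqref{eq:heis}, we may thus assume that $B$ acts by translations on the first $d$ coordinates and by rotations about $0$ on the other $r$. The elements of $P$ lying over $B$ are of the form
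\[
\exp\Bigl(tT+Y_x+\sum_{j>d}\varphi_jR_j\Bigr),\qquad x\in\C^d\times\{0\}.
\]
The pairs $(x,\varphi)$ which occur form a discrete subgroup $\Lambda\subset\C^d\times\R^r$. Let $\lambda(P)\in(0,\infty]$ be the length of its shortest non-zero vector.

By assumption there are cusp groups $P_i$, points $\eta_i$ of height $1$, and elements $\gamma_i\in P_i\setminus\{e\}$ whose displacements at $\eta_i$ tend to $0$. A subsequence of $g_{\eta_i}^{-1}\gamma_ig_{\eta_i}$ converges to an element of the compact group $G_0$. Replacing the $\gamma_i$ by suitable powers, which are non-trivial as $\Gamma$ is torsion-free, we may assume that the limit is $e$. Then $\gamma_i$ lies over $B$ and has parameters $(x,\varphi)\to0$. These are non-zero for large $i$, because the non-trivial elements of $\exp\Z T$ stay away from $e$. Hence
\begin{equation}\label{eq:lambda}
\lambda_i:=\lambda(P_i)\to0.
\end{equation}

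Let $\Lambda_i'$ be the subgroup generated by the vectors of $\Lambda_i$ with $|x|<1/2$. The commutator of two elements of $P_i$ lying over such vectors is the vertical translation by $\pm4\im\langle x,x'\rangle$. This number is an integer of modulus less than $1$, so it is zero. It follows that
\[
\Sigma_i=\Bigl\{X=tT+Y_x+\sum_{j>d}\varphi_jR_j : (x,\varphi)\in\Lambda_i',\ \exp X\in P_i\Bigr\}
\]
is an additive group of commuting fields, and that $t$ defines a homomorphism $\Lambda_i'\to\R/\Z$. Apply the transference theorem to the ball of radius $C/\lambda_i$ centred at $\xi=0$, $\beta_j=1+C/\lambda_i$. We get $\xi$ and $\beta$ such that
\[
2\pi t+\xi(x)+\beta\cdot\varphi\in2\pi\Z\ \text{ on }\Sigma_i,\qquad1\le\beta_j\le1+2C/\lambda_i.
\]
Choose $\zeta_i$ with these $\xi$ and $\beta$ and with $\tau=2\pi$. Then (1) holds.

For large $i$ a shortest vector of $\Lambda_i$ lies in $\Lambda_i'$. Adjusting $t$ by an integer, we lift it to $X_i\in\Sigma_i$ with $\mu_{\zeta_i}(X_i)=0$. By \eqref{eq:norm}, $|X_i|_{\zeta_i}\lesssim\sqrt{\lambda_i}$, which is (2).

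Finally, let $\gamma\in\Gamma$ be such that $g_{\zeta_i}^{-1}\gamma g_{\zeta_i}$ is close to $e$. By the Margulis lemma $\gamma\in P_i$. Its linear part is close to the identity, so it lies over $B$. The height of $\zeta_i$ does not depend on $i$, so $\gamma$ also has $|x|<1/2$. Thus (3) holds with $N=1$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gf}]
A geometrically finite group is finitely generated \cite{Bw2}. By Selberg's lemma and Remark~\ref{rem:index} we may assume that $\Gamma$ is torsion-free, since (b) is not affected by passing to a subgroup of finite index. The quotient has finitely many cusps and finitely many short closed geodesics \cite{Bw2}, so (a) holds. If (b) holds, then so does (c): there are only finitely many conjugacy classes of cusp groups, and this rules out \eqref{eq:lambda}. Now apply Theorem~\ref{th:ball}.
\end{proof}

\begin{remark}
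Theorem~\ref{th:ball} concerns all weights together, but Theorem~\ref{th:fixed} can also be applied to each weight. For instance, let $n\ge2$ and let $\Gamma$ be generated by $\exp Y_x$ with $x=(1,0,\dots,0)$. Conjugating by dilations gives the geometric limit $\exp\R Y_x$. It preserves $f(z,w)=\exp(iw+z_1^2)$, and $|f|\le e^{-h}$, so $f$ is a bounded form of every weight. Hence $A^p_k(\Gamma)\not\subset A^q_k(\Gamma)$ for all $k\ge2$ and $1\le p<q\le\infty$, although $\Gamma$ is cyclic and has no loxodromic elements.
\end{remark}

\end{document}
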